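\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Selection of the Half-Width Finger for Two Viscous Fluids\\ without Surface Tension: Rigidity, but No Attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study fingering in a Hele-Shaw channel without surface tension when both fluids are viscous. We prove that any nonzero viscosity of the displacing fluid destroys all logarithmic and rational solutions except those of Jacquard and S\'eguier, whose fingers fill exactly one half of the channel. With no ansatz, we prove that these are also the only nonplanar motions of a bounded front that are common to two viscosity ratios. The half-width finger is nevertheless not an attractor. For every viscosity ratio and every width we construct a classical solution that converges to the finger of that width. For widths near one half it can start arbitrarily close to a planar front.
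\end{abstract}
\pacs{47.15.Hg, 47.20.Hw}
\maketitle

Saffman and Taylor \cite{ST} found in 1958 that water driven into oil along a Hele-Shaw channel forms a finger filling about half of the channel. Their equations, which omit surface tension, admit a steady finger of each relative width $\lambda\in(0,1)$. Most exact work on this discrepancy neglects the viscosity of water. Here we keep it.

Let $z=x+iy$, with $y$ defined modulo $2\pi$. The interface $\Gamma$ is a smooth simple closed curve going once around this cylinder. Oil of viscosity $\mu_+$ fills the domain $\Omega_+$ on its right, and water of viscosity $\mu_-$ fills $\Omega_-$. In the frame of the mean flow the velocities are $\nabla\varphi_\pm$, and Darcy's law gives the two-phase (Muskat) problem
\begin{equation}
\left\{\begin{array}{ll}
\nabla^2\varphi_\pm=0,\quad \varphi_\pm\ \text{bounded}&\text{in }\Omega_\pm,\\
\partial_n\varphi_+=\partial_n\varphi_-=V&\text{on }\Gamma,\\
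\mu_+\varphi_+-\mu_-\varphi_-+x=\text{const}&\text{on }\Gamma.
\end{array}\right.\tag{1}
\end{equation}
Here $n=n_x+in_y$ is the unit normal pointing into the oil and $V$ is the normal velocity of $\Gamma$. The coefficient of $x$ is $\mu_+-\mu_-$ times the mean speed, plus a buoyancy term if the channel is inclined. We take it positive, which is the unstable case, and scale it to $1$. Multiplying both viscosities by a constant then only changes the unit of time. We write $\mu=\mu_++\mu_-$.

The complex potentials $W_\pm=\varphi_\pm+i\psi_\pm$ are holomorphic in $w=e^z$, also at $w=\infty$ and $w=0$ respectively. With the arclength oriented by $dz=in\,ds$, any parametrization of $\Gamma$ satisfies
\begin{equation}
\bar z_t\,dz-z_t\,d\bar z=2iV\,ds=2i\,d\psi_\pm .\tag{2}
\end{equation}
The steady finger has the same shape for all viscosities \cite{ST}. Its exterior and its boundary are
\begin{equation}
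z=\Phi+2(1-\lambda)\log(1+e^{-\Phi}),\quad {\rm Re}\,\Phi>0;\qquad
e^{x/2(1-\lambda)}=2\cos\frac{y}{2\lambda},\quad |y|<\pi\lambda.\tag{3}
\end{equation}

The accepted explanation of $\lambda=1/2$ uses small surface tension \cite{tension}. Mineev-Weinstein \cite{MW} proposed one without it, for $\mu_-=0$. He worked with the logarithmic solutions \cite{logs}, which are the case $q=0$, $\alpha_k=\text{const}$ of the conformal maps
\begin{equation}
z(t,\zeta)=\tau+\log\zeta+\sum_{k=1}^N\alpha_k\log(1-a_k/\zeta)+q(\zeta)\tag{4}
\end{equation}
of $|\zeta|\ge1$ onto the closed oil domain. Here the $a_k$ are distinct, $0<|a_k|<1$, the $\alpha_k$ are nonzero complex numbers, and $q$ is a finite sum of pole terms with poles in $|\zeta|<1$. Every such conformal map with rational derivative has the form (4). The limiting width is $1-\frac12\sum\alpha_k$, and Ref.~\cite{MW} argued that perturbations enforce $\sum\alpha_k=1$. This was disputed \cite{comments,FPD}, since equally small perturbations give other values of the sum. A second, distant interface does not select the width either \cite{CT}.

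Much less is known for $\mu_->0$. Jacquard and S\'eguier \cite{JS} found the solution
\begin{equation}
\sinh m(x-x_0)=B\cos m(y-y_0),\qquad B=B_0e^{mt/\mu},\qquad m=1,2,\dots,\tag{5}
\end{equation}
which grows into $m$ equal fingers of total relative width $1/2$. It was rederived by Howison \cite{Howison}, and it is known to hold for all viscosities \cite{ACO}. The coincidence with the observed width, and fingers of other widths, are discussed in Ref.~\cite{Cas}. Other unsteady exact solutions, such as Crowdy's ellipses \cite{Crowdy}, concern different geometries. Rigorous work on the unstable problem has produced singular solutions \cite{SCH} and weak mixing solutions \cite{Otto,LM}. We know of no proof that (5) is alone in its class, nor of one that a bounded front can evolve into a finger with $\lambda\ne1/2$.

In this paper we prove three statements.

(A) {\it Let $\mu_\pm>0$. Suppose that a nonplanar solution of (1) has the form (4) on a time interval, with all parameters, including the $\alpha_k$, continuously differentiable in $t$. Then it is (5). In particular $\sum\alpha_k=1$.}

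(B) {\it If a smooth nonplanar motion solves (1) on a time interval for two non-proportional pairs $(\mu_+,\mu_-)$ of nonnegative viscosities, then it is (5).}

(C) {\it Let $\mu_\pm>0$, $0<\lambda<1$ and $j\ge2$. For some $T$ there is a classical solution of (1) on $[T,\infty)$, with a $C^j$ interface, that converges in a moving frame to the finger (3), exponentially fast on bounded sets. If $\lambda$ is close enough to $1/2$, its initial interface can be taken as close as we wish in $C^j$ to any given curve (5) with $m=1$, and hence to a planar front.}

Thus the condition $\sum\alpha_k=1$, which in Ref.~\cite{MW} comes from a choice of perturbation, is forced by the equations once the water is viscous. Statement (C) shows how far this selection extends.

Let us first check (5), taking $m=1$ and $x_0=y_0=0$; the other cases follow by scaling and translation. The curve is the circle $|w-B|^2=1+B^2$, on which $1+Bw=|w|^2(1-B/w)$. Put $\mu W_-=\log(1+Bw)$ and $\mu W_+=\log(1-B/w)$. On the circle $\psi_+=\psi_-$ and $\mu\varphi_\pm=\mp x+\text{const}$. Differentiating $z+\bar z=\mu(W_--W_+)$ in time gives
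\[
2iV\,ds=\mu(\dot B/B)(dW_++dW_-)=2i\mu(\dot B/B)\,d\psi_\pm ,
\]
so (1) holds when $\dot B=B/\mu$. In (1) the curve determines $V$, and $V$ determines the rates of change of $x_0$, $y_0$ and $B$. For (A) and (B) it is therefore enough to show that the interface has the shape (5) at each instant.

We now prove (A), beginning with the weights $\alpha_k$. Write $f^*(\zeta)=\overline{f(1/\bar\zeta)}$. On the unit circle, (2) and the last line of (1) become
\begin{align}
dW_+-dW_+^*&=z_t^*\,dz-z_t\,dz^*,\tag{6}\\
2\mu_-\,dW_-&=\mu\,dW_++(\mu_+-\mu_-)\,dW_+^*+dz+dz^*.\tag{7}
\end{align}
Let $L_k=\log(1-a_k/\zeta)$, and let $\mathcal E$ consist of the linear combinations of $1,L_k,L_k^*$ with coefficients rational in $\zeta$. The right side of (6), divided by $d\zeta$, lies in $\mathcal E$, and $dW_+/d\zeta$ is the part of its Laurent series with negative powers. This part is obtained term by term, by subtracting or keeping finitely many principal parts, so it lies in $\mathcal E$ too. Since $\mu_-\neq0$, (7) shows that $U=dW_-/dz$ and $dU/dz$ lie in $\mathcal E$.

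Next eliminate $dW_+^*$ from (7) by means of (6). Then $U$ is a function meromorphic in $1\le|\zeta|\le\infty$ plus a constant multiple of $\sum\dot{\bar\alpha}_kL_k^*$. Hence $dU/dz$ continues meromorphically to the whole oil domain. It is holomorphic in the water, so it is a rational function $F_1(w)$, with $F_1(0)=0$. If $F_1$ vanished identically, then $U=0$ and $V=0$, both potentials would be constant, and $\Gamma$ would be planar.

Continuation around $a_k$ multiplies $w$ by $\omega=e^{2\pi i\alpha_k}$ and adds $2\pi i$ to $L_k$. Because $F_1(w(\zeta))$ is affine in $L_k$,
\[
F_1(\omega^2w)-2F_1(\omega w)+F_1(w)=0 .
\]
A nonzero Taylor coefficient of $F_1$, of order $l\geq1$, gives $(\omega^l-1)^2=0$. So $\alpha_k$ is rational at every instant, and by continuity it is constant.

Now $z_t$ is rational in $\zeta$. By the same reasoning $U$ is rational in $\zeta$, and $U=F(w)$ with $F$ rational, nonconstant and $F(0)=0$. Thus $w(\zeta)$ is algebraic. This forces $q=0$, since $e^q$ would have an essential singularity. Let $m$ be the least common denominator of the $\alpha_k$, and put
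\begin{equation}
P(\zeta)=w^m=e^{m\tau}\zeta^{m(1-\sum\alpha_k)}\prod_k(\zeta-a_k)^{m\alpha_k}.\tag{8}
\end{equation}
Continuing the identity $F(w(\zeta))=U(\zeta)$ around the $a_k$ shows that $F(w)=F_0(w^m)$. Therefore
\begin{equation}
dW_-=F_0(P)\,\frac{dP}{mP}.\tag{9}
\end{equation}

We compare the poles of (9) with those allowed by (6) and (7). By (6), $dW_+$ has at most simple poles, at $0$ and at the $a_k$. Its residue at $a_k$ is $\alpha_k\dot{\bar\beta}_k$, where $\beta_k=z(t,1/\bar a_k)$. By (7), $dW_-$ has at most simple poles, at $0,\infty,a_k,1/\bar a_k$, and
\[
2\mu_-\mathop{\rm Res}_{a_k}dW_-=\alpha_k(1+\mu\dot{\bar\beta}_k),\qquad
2\mu_-\mathop{\rm Res}_{1/\bar a_k}dW_-=\alpha_k\big(1+(\mu_+-\mu_-)\dot\beta_k\big).
\]
If $\alpha_k>0$, then $P(a_k)=0$ and the first residue vanishes by (9). Hence
\begin{equation}
\dot\beta_k=-1/\mu,\qquad \mathop{\rm Res}_{1/\bar a_k}dW_-=\alpha_k/\mu>0\qquad\text{if }\alpha_k>0.\tag{10}
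\end{equation}
The poles of $F$ lie in the oil, so they are simple and are among the $N$ points $e^{\beta_k}$. There is at least one, say $b$. Its $m$ rotations are poles as well, so $N\ge m$, and the equation $P=b^m$ has exactly $m$ roots in $|\zeta|\ge1$, all simple. A root in $|\zeta|<1$ is a pole of (9). It can only be $\zeta=0$, because $P(a_k)$ is $0$ or $\infty$.

Suppose that $P$ has a pole in the unit disc, a property which does not depend on $t$. Then $\deg P>m$, so $P(0)=b^m$ for every pole $b$ and at all times. By (8), $\sum\alpha_k=1$, so some $\alpha_k$ is positive. By (10) we may take $b=e^{\beta_k}$, and differentiation in time gives $z_t(t,0)=-1/\mu$. At $\zeta=0$ the form $dz$ is regular and $dz^*$ has residue $-1$. Equations (6) and (7) then yield
\[
2\mu_-\mathop{\rm Res}_0dW_-=\mu z_t(t,0)-1=-2 .
\]
But by (9) this residue is a positive integer multiple of the positive residue in (10). This is a contradiction.

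So $P$ is a polynomial of degree $m$. Since $N\ge m$, we get $N=m$ and $\alpha_k=1/m$. The $e^{\beta_k}$ are then the $m$ rotations of one pole, so $P$ takes the same value at all the points $1/\bar a_k$. Thus $\prod(\zeta-a_k)=\sum p_l\zeta^l$ differs from $\prod(\zeta-1/\bar a_k)$ by a constant. This means $\bar p_{m-l}=\bar p_0\,p_l$ for $0<l<m$, and these coefficients vanish because $|p_0|<1$. Hence $w^m=e^{m\tau}(\zeta^m+p_0)$. The interface is a circle around the origin in the $w^m$-plane, that is, a curve (5). This proves (A).

Now we drop the ansatz (4) and prove (B). The motion determines $\varphi_\pm$ up to constants. The two versions of the last line of (1) therefore give
\[
\varphi_\pm=\mp c_\pm x+\text{const}\quad\text{on }\Gamma,
\]
with $c_\pm$ independent of time. The Dirichlet integrals of $\varphi_\pm$ equal $c_\pm\oint xV\,ds$, and neither vanishes because $\Gamma$ is not planar. Since $\mu_+c_++\mu_-c_-=1$, both $c_\pm$ are positive. Choose the unit of time so that $c_++c_-=2$.

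On $\Gamma$ we have $z+\bar z=W_--W_++\text{const}$ and $c_-dW_++c_+dW_-=2i\,d\psi_\pm$. Differentiate the first relation in time and use (2). We find that $(\partial_t-c_+\partial_z)W_-$ and $(\partial_t+c_-\partial_z)W_+$ differ by a constant on $\Gamma$. By Liouville's theorem both are constant. The functions $A_\pm=c_\pm\pm W_\pm'$ therefore obey
\begin{equation}
\partial_tA_-=c_+A_-',\qquad \partial_tA_+=-c_-A_+'.\tag{11}
\end{equation}
The function $c_\pm z\pm W_\pm$ has constant real part on $\Gamma$, so it maps $\Omega_\pm$ conformally onto a half-cylinder. Hence $A_\pm$ has no zeros, and on $\Gamma$
\begin{equation}
nA_\pm=\rho_\pm:=c_\pm n_x\pm V>0.\tag{12}
\end{equation}

In the frame moving with velocity $-c_+$, the function $A_-$ is stationary and $\Gamma$ has normal velocity $\rho_+$. The normal therefore turns at the rate $-\partial_s\rho_+$. By (12) its angle is $-\arg A_-$, so this rate also equals $-\rho_+\partial_n\arg A_-=\rho_+\partial_s\log\rho_-$. It follows that $\rho_+\rho_-$ is constant along $\Gamma$. Put $f_\pm=1/A_\pm-1$. Since $\rho_++\rho_-=n+1/n$, we obtain
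\[
f_+f_-=1-\frac1{\rho_+\rho_-}=:\Lambda(t)\quad\text{on }\Gamma .
\]
Neither $f_\pm$ is constant, so $\Lambda\ne0$. Differentiating along $\Gamma$ and in time, and using (11), we get $2f_-'/f_-=\dot\Lambda/\Lambda$. As $f_-$ is periodic, bounded and nonconstant, $f_-=Ce^{mz}$ with a positive integer $m$. Letting $x\to-\infty$ gives $c_-=1$, and so $W_-=m^{-1}\log(1+Ce^{mz})+\text{const}$. The condition $\varphi_-=x+\text{const}$ now reads $|e^{-mz}+C|=\text{const}$, which is a curve (5). This proves (B).

We turn to (C). By (A), the solutions we want cannot be found in the class (4). Instead we join an advancing finger of water to a receding finger of oil and correct the error backward from $t=\infty$. Time reversal was used for unstable Hele-Shaw flows in Refs.~\cite{DF,SCH}, and gluing from infinite time comes from the construction of multi-solitons \cite{Merle}. The difficulty here is that the backward problem loses its parabolicity like $e^{-t/2}$ between the two tips. We shall see that the gluing error is smaller still, and that an exact energy identity prevents its amplification.

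Put $\lambda_-=\lambda$ and $\lambda_+=1-\lambda$, and choose the unit of time so that $\lambda_-\mu_++\lambda_+\mu_-=1$. Fix any real $T_0$ and let $t\ge T_0$. Constants $C,c>0$ will be independent of $t$ and locally uniform in $\lambda$. We write $a\lesssim b$ if $a\le C(1+|t|)^pb$ for some $p$.

The reference curve $\Gamma_t$ is defined by
\begin{equation}
S:=g_+(y)\,\epsilon_+-g_-(y)\,\epsilon_--d(y)=0,\qquad
\epsilon_\pm=\exp\Big(\pm\frac{x}{2\lambda_\pm}-\frac t2\Big),\tag{13}
\end{equation}
where $d=\cos y-\cos\pi\lambda$ and
\[
g_+=\frac{d}{2\cos(y/2\lambda_-)}\ \ \text{for }|y|\le\pi\lambda_-,\qquad
g_-=\frac{-d}{2\cos((\pi-y)/2\lambda_+)}\ \ \text{for }|y-\pi|\le\pi\lambda_+ .
\]
We extend $g_\pm$ to smooth, positive, even periodic functions that depend smoothly on $\lambda$ and equal $1/2$ when $\lambda=1/2$. Since $S_x>0$, the curve is a graph over $y$. Setting $\epsilon_-=0$ in (13) gives the finger (3), moving with velocity $\lambda_+$. Setting $\epsilon_+=0$ gives an oil finger of width $\lambda_+$, moving with velocity $-\lambda_-$. For $\lambda=1/2$, (13) is the exact solution $\sinh x=e^{t/2}\cos y$.

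The identity $\epsilon_+^{2\lambda_+}\epsilon_-^{2\lambda_-}=e^{-t}$ and (13) give, on $\Gamma_t$,
\begin{equation}
\epsilon_\pm\le C,\qquad \epsilon_++\epsilon_-\ge e^{-t/2},\qquad
\epsilon_+\epsilon_-\le Ce^{-\gamma t},\qquad \gamma=\frac1{2\max\lambda_\pm}>\frac12 .\tag{14}
\end{equation}
All derivatives of $S$ are bounded within unit distance of $\Gamma_t$. Also $|\nabla S|\ge c$ on $\Gamma_t$: where $S_x$ is small, $\epsilon_\pm$ and $d$ are small, so $|d'|\geq c$. Thus $\Gamma_t$ has a tubular neighborhood of fixed width, its curvature $\kappa$ (defined by $n_s=i\kappa n$) is bounded with all derivatives, and its length $\ell$ is $O(1+|t|)$. From now on $V=-S_t/|\nabla S|$ is the velocity of $\Gamma_t$. The analogues of (12) are again positive:
\begin{equation}
\rho_\pm:=\lambda_\mp n_x\pm V=\frac{g_\pm\epsilon_\pm}{2\lambda_\pm|\nabla S|},\qquad
R:=\mu_+\rho_++\mu_-\rho_-=n_x+(\mu_+-\mu_-)V.\tag{15}
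\end{equation}
Consequently
\begin{equation}
ce^{-t/2}\le R\le C,\qquad n_x+|V|+|\partial_s^lR|\le C_lR .\tag{16}
\end{equation}

All our curves are symmetric under $y\to-y$, and $s=0$ at $y=0$. Let $\|\cdot\|_\sigma$ be the $H^\sigma(\Gamma_t)$ norm, and $|\cdot|_l$ the sum of the $H^l(\Omega_\pm)$ norms. The stream function $\psi$ that (1) assigns to a curve is odd and continuous, and satisfies $\mu_+\partial_n\psi_+-\mu_-\partial_n\psi_-=x_s$. This is the case $\mathbf Y=0$, $h=-x_s$ of the problem
\begin{equation}
\sum_\pm\mu_\pm\int_{\Omega_\pm}\nabla\psi\cdot\nabla\chi=\int\mathbf Y\cdot\nabla\chi+\oint h\chi\,ds
\quad\text{for all odd }\chi\in H^1.\tag{17}
\end{equation}
Odd functions on the cylinder satisfy the Poincar\'e inequality. Local regularity for transmission problems \cite{McLean}, summed over discs of fixed size, therefore gives
\begin{equation}
\|\psi\|_{l+1/2}+|\nabla\psi|_l\le C_l\big(|\mathbf Y|_l+\|h\|_{l-1/2}\big),\qquad l=0,1,\dots\tag{18}
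\end{equation}
For odd $u$ on $\Gamma_t$, let $u_\pm$ be its bounded harmonic extensions. Put $G_\pm u=\mp\partial_nu_\pm$ and $M=\mu_+G_++\mu_-G_-$. In the same way, $G_\pm:H^{l+1/2}\to H^{l-1/2}$ and $M^{-1}:H^{l-1/2}\to H^{l+1/2}$ are uniformly bounded.

Let us estimate the error of (13). Denote by $\Phi_\lambda(z)$ the inverse of the map (3), and set
\[
\Phi_+=\Phi_{\lambda_-}(z-\lambda_+t),\qquad
\Phi_-=i\pi-\Phi_{\lambda_+}(i\pi-z-\lambda_-t),\qquad
\psi_\pm^0=\pm\lambda_\mp{\rm Im}(\Phi_\pm-z).
\]
Since $g_\pm>0$, the domain $\Omega_+$ lies outside the water finger and $\Omega_-$ lies outside the oil finger. So $\psi^0_\pm$ is harmonic in $\Omega_\pm$, odd, and decaying. We claim that the four functions
\begin{equation}
{\rm Re}\,\Phi_+,\qquad {\rm Re}\,\Phi_-,\qquad \psi^0_+-\psi^0_-,\qquad V-\partial_s\psi_+^0\tag{19}
\end{equation}
are $O(e^{-\gamma t})$ on $\Gamma_t$, with all their $s$-derivatives.

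To see this, regard (13) as a fixed compact surface in the variables $0\le\epsilon_\pm\le C$, $0\le y\le\pi$. By (3), for small $\epsilon_+$ the function $\Phi_+-i\pi$ is holomorphic in $\epsilon_+e^{i(y-\pi)/2\lambda_+}$ and vanishes with it. The same holds for $\Phi_-$ and $\epsilon_-e^{-iy/2\lambda_-}$. The derivative $\partial_s$ acts as a smooth vector field on the surface, and it sends each $\epsilon_\pm$ to a smooth multiple of itself. So the functions (19) are smooth on the surface and do not contain $t$. On the edge $\epsilon_-=0$ we have ${\rm Re}\,\Phi_\pm=0$, $\psi^0_\pm=\lambda_+y$ and $V=\lambda_+y_s$. On the edge $\epsilon_+=0$ we have ${\rm Re}\,\Phi_\pm=0$, $\psi_\pm^0=\lambda_-(\pi-y)$ and $V=-\lambda_-y_s$. The functions (19) vanish on both edges, and $(\epsilon_+,\epsilon_-)$ are coordinates at the corner. Each function is therefore a smooth multiple of $\epsilon_+\epsilon_-$, and (14) proves the claim.

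By the Cauchy--Riemann equations it follows that $\partial_n\psi^0_\pm=v_\pm+O(e^{-\gamma t})$, where $v_\pm=\pm\lambda_\mp x_s$. Note that $\mu_+v_+-\mu_-v_-=x_s$. We remove the small jump of $\psi^0$ by an extension and apply (18). This shows that $\psi-\psi^0\lesssim e^{-\gamma t}$ in all the norms of (18). Put $Q=\int_0^sV\,ds$. Define a shift $\xi(t)$ by $\dot\xi=-Q(\ell/2)/\pi$ and $\xi(\infty)=0$, so that $r=\psi-Q-\dot\xi y$ is odd and periodic on $\Gamma_t$. Fixing $k=j+4$, we have
\begin{equation}
\delta(t):=|\dot\xi|+\|r\|_{k+1}+\sum_\pm\|\partial_n\psi_\pm-v_\pm\|_k\lesssim e^{-\gamma t}.\tag{20}
\end{equation}
Moreover, $\delta\to0$ on bounded time intervals as $\lambda\to1/2$, because $\Gamma_t$ then tends smoothly to the solution (5), for which $\delta=0$.

We look for the true interface in the form $z+\eta n+\xi$, with $z\in\Gamma_t$ and $\eta$ even. Let $\Psi(\eta)$ be its stream function, evaluated on it. Let $D_t$ be the time derivative along the normal motion of $\Gamma_t$. Then $D_tn=-iV_sn$, $D_t\kappa=-V_{ss}-\kappa^2V$ and $(D_t+\kappa V)\partial_s=\partial_sD_t$. Condition (2) reads
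\[
(V+D_t\eta)(1+\kappa\eta)+V_s\eta\eta_s+\dot\xi\,\partial_s(y+\eta n_y)=\partial_s\Psi(\eta).
\]
Put $\eta+\kappa\eta^2/2=u_s$ with $u$ odd. This condition is then the $s$-derivative of
\begin{equation}
D_tu=\Psi(\eta)-Q-\dot\xi\,(y+\eta n_y)-\tfrac12V_s\eta^2 .\tag{21}
\end{equation}

To linearize, let $\chi=\Psi'(0)\eta$. The variation of $\psi_\pm$ at a fixed point has boundary value $\chi-\eta\,\partial_n\psi_\pm$. Varying the last line of (1) and differentiating along the curve gives
\[
\sum_\pm\mu_\pm G_\pm(\chi-\eta\,\partial_n\psi_\pm)=-\partial_s\big[(n_x+(\mu_+-\mu_-)\psi_s)\,\eta\big].
\]
Accordingly we write (21) as
\begin{equation}
D_tu=\mathcal Lu+r+\mathcal P(u),\qquad
\mathcal Lu=M^{-1}\Big[\sum_\pm\mu_\pm G_\pm(v_\pm u_s)-\partial_s(Ru_s)\Big].\tag{22}
\end{equation}
The remainder satisfies $\mathcal P(0)=0$ and, for $\|u\|_k,\|\tilde u\|_k\le c$,
\begin{equation}
\|\mathcal P(u)-\mathcal P(\tilde u)\|_{k-\frac12}\lesssim
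(\delta+\|u\|_k+\|\tilde u\|_k)\|u-\tilde u\|_{k+\frac12}
+(\|u\|_{k+\frac12}+\|\tilde u\|_{k+\frac12})\|u-\tilde u\|_k .\tag{23}
\end{equation}

For the linear part of $\mathcal P$, (23) follows from (20). For the rest, extend $\eta n$ linearly to a symmetric vector field $\mathbf e$ with $\|\mathbf e\|_{H^l}\le C\|\eta\|_{l-1/2}$, $l=k-1,k$. Pull back the problem for the perturbed curve by ${\rm id}+\mathbf e$. We get (17) with $h=-\partial_s(x+\eta n_x)$ and $\mathbf Y=\mu_\pm\mathcal A(\nabla\mathbf e)\nabla\psi$, where $\mathcal A$ is an analytic matrix function and $\mathcal A(0)=0$. The norm $|\cdot|_{k-2}$ is an algebra norm up to a constant, and $|ab|_{k-1}\le C(|a|_{k-1}|b|_{k-2}+|a|_{k-2}|b|_{k-1})$. Iterating (18) thus expands $\Psi$ in a series whose $p$-linear term obeys
\[
\|\Psi_p(\eta_1,\dots,\eta_p)\|_{k-\frac12}\le C^p\ell^{1/2}\sum_i\|\eta_i\|_{k-\frac12}\prod_{l\ne i}\|\eta_l\|_{k-\frac32}.
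\]
The series for $\eta$ in terms of $u_s$ obeys the same bounds. Summing the terms of degree at least two gives (23).

Now consider the linear equation $D_tu=\mathcal Lu+J$. We measure $u$ by
\[
E=\oint uMu\,ds=\sum_\pm\mu_\pm\int_{\Omega_\pm}|\nabla u_\pm|^2 .
\]
This is the dissipation metric used by Otto \cite{Otto}, and it is uniformly equivalent to $\|u\|_{1/2}^2$. Differentiating the integrals over the moving domains gives
\[
\dot E=2\oint Mu\,D_tu\,ds+\sum_\pm\pm\mu_\pm\oint V\big[(G_\pm u)^2-u_s^2\big]ds .
\]
By Cauchy's theorem $\oint(\partial_zu_\pm)^2dz=0$. The imaginary part of this is the Rellich identity
\[
2\oint v_\pm u_s\,G_\pm u\,ds=\lambda_\mp\oint n_x\big[(G_\pm u)^2-u_s^2\big]ds .
\]
Inserting $\mathcal L$ from (22) and using (15), we arrive at
\begin{equation}
\dot E=\sum_\pm\mu_\pm\oint\rho_\pm\big[(G_\pm u)^2+u_s^2\big]ds+2\oint JMu\,ds .\tag{24}
\end{equation}
The first term is nonnegative for all viscosities. Hence a solution with $u(T')=0$ satisfies
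\begin{equation}
\|u(t)\|_{1/2}\le C\int_t^{T'}\|J\|_{1/2}\,dt',\qquad t\le T'.\tag{25}
\end{equation}

To control higher derivatives we need the principal part of $\mathcal L$. Let $H$ be the Hilbert transform in $s$, so that $H\partial_s=|\partial_s|$. The Cauchy kernel $\frac12\coth\frac{z'-z}2\,dz'$ differs from $\frac\pi\ell\cot\frac{\pi(s'-s)}\ell\,ds'$ by a kernel that is bounded with all derivatives. Apply Plemelj's formula to the holomorphic function with imaginary part $u_\pm$. It gives $\|G_\pm u-Hu_s\|_l\lesssim\|u\|_{3/2}$ for every $l$. By (16), the commutators of $H$ with $R$ and with $\sqrt R$ also have kernels bounded with all derivatives. Therefore
\[
\mathcal Lu=vu_s+\mu^{-1}R\,Hu_s+Ku,\qquad v=(\mu_+v_++\mu_-v_-)/\mu,\qquad \|Ku\|_l\lesssim\|u\|_3 .
\]
The function $f=\partial_s^ku$ then satisfies
\[
D_tf=vf_s+\mu^{-1}R\,Hf_s+k(v_s-\kappa V)f+k\mu^{-1}R_s\,Hf+\partial_s^kJ+f_1,\qquad \|f_1\|_0\lesssim\|u\|_{k-1}.
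\]

Since $x_{ss}=-\kappa n_x$, (16) bounds each of $v_s$, $\kappa V$ and $R_s$ by $CR$. Put $\hat f=\sqrt R\,f$. Multiply the equation by $f$, integrate, and commute $\sqrt R$ through $H$ and $\partial_s$, using $|\partial_s\sqrt R|\le C\sqrt R$. The result is
\[
\frac d{dt}\|f\|_0^2\ge c\|\hat f\|_{1/2}^2-C\|\hat f\|_0^2-C(1+|t|)^p\|u\|_{k-1}\|u\|_k+2\oint f\,\partial_s^kJ\,ds .
\]
We interpolate $\|\hat f\|_0$ between $\|\hat f\|_{1/2}$ and $\|\hat f\|_{-1}\le C\|u\|_{k-1}$, and $\|u\|_{k-1}$ between $\|u\|_k$ and $\|u\|_0$. By (16), $\|f\|_{1/2}\le Ce^{t/4}\|\hat f\|_{1/2}$. For any fixed $\nu>0$, and with a larger $p$, we obtain
\begin{equation}
\frac d{dt}\|f\|_0^2\ge ce^{-t/2}\|f\|_{1/2}^2-\nu\|f\|_0^2-C(1+|t|)^p\|u\|_0^2+2\oint f\,\partial_s^kJ\,ds .\tag{26}
\end{equation}

Because $\gamma>1/2$, we can choose $\frac12<\nu<\nu'<\nu''<\gamma$ with $\nu'<2\nu-\frac12$. For $T\ge T_0$ define
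\begin{align*}
\|u\|_X^2&=\sup_{t\ge T}e^{2\nu t}\|u\|_k^2+\int_T^\infty e^{2\nu t-t/2}\|u\|_{k+\frac12}^2\,dt,\\
\|J\|_*^2&=\inf_{J=J_1+J_2}\int_T^\infty e^{2\nu't}\Big(\|J_1\|_k^2+e^{t/2}\|J_2\|_{k-\frac12}^2\Big)dt .
\end{align*}
On a bounded interval the linear equation is uniformly parabolic backward in time. Galerkin's method \cite{LionsM} gives its unique solution with $u(T')=0$, continuous in $H^k$ and square integrable in $H^{k+1/2}$. By (25), $\|u\|_0\le Ce^{-\nu't}\|J\|_*$. Multiply (26) by $e^{2\nu t}$ and integrate from $t$ to $T'$. The weight contributes $2\nu\|f\|_0^2$, which absorbs $-\nu\|f\|_0^2$ and the term with $J_1$. The first term of (26) absorbs the one with $J_2$. Letting $T'\to\infty$, we obtain a linear solution operator $\mathcal S$ with
\begin{equation}
\|\mathcal SJ\|_X\le C\|J\|_*,\qquad C\text{ independent of }T\ge T_0 .\tag{27}
\end{equation}

Let $\Delta=\sup_{t\ge T}e^{\nu''t}\delta(t)$. Treating $r$ as a term $J_1$ gives $\|r\|_*\le C\Delta$. We treat $\mathcal P$ as a term $J_2$ and use (23). Since $\nu'+\frac14-\nu<\nu-\frac14$, the powers of $t$ are absorbed, and
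\[
\|\mathcal P(u)-\mathcal P(\tilde u)\|_*\le C\big(\Delta+\|u\|_X+\|\tilde u\|_X\big)\|u-\tilde u\|_X .
\]
For small $\Delta$, the map $u\mapsto\mathcal S(r+\mathcal P(u))$ is thus a contraction of a ball of radius $C\Delta$. Its fixed point solves (21), so it gives a classical solution of (1) with
\begin{equation}
\|\eta(t)\|_{C^j}+|\xi(t)|\le C\Delta\,e^{-\nu t},\qquad t\ge T.\tag{28}
\end{equation}

By (20), $\Delta$ is small for every $\lambda$ once $T$ is large. In the frame moving with velocity $\lambda_+$, $\epsilon_-$ decays exponentially on bounded sets, so (13) and (28) give convergence to the finger (3). Finally, keep $T=T_0$ and the exponents fixed, and let $\lambda\to1/2$. Then $\Delta\to0$ by (20) and the remark after it. The initial interface tends in $C^j$ to $\sinh x=e^{T_0/2}\cos y$. Since $T_0$ is arbitrary, this is, up to translation, any curve (5) with $m=1$. This proves (C).

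These results carry over to a channel with impermeable walls. A flow that extends smoothly by reflection in the walls is periodic, so (A) and (B) apply to it. The solutions (C) have no flux through $y=\pm\pi$, and they describe a finger centered in the channel $|y|<\pi$. We make no claim about generic initial data, nor about a nearly planar start when $\lambda$ is far from $1/2$.

In conclusion, for two viscous fluids without surface tension the width one half is singled out in two exact ways. It is the only width attained by a logarithmic or rational solution, and the only one attained by a motion common to two viscosity ratios. Yet every other width is the limit of a classical solution, and arbitrarily small perturbations of the half-width solution lead to other widths. To make one half an attractor, some effect absent from (1), such as surface tension, is needed.

\end{document}
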